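\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{Remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ps}{\mathbf P}
\newcommand{\be}{\mathbf e}
\newcommand{\vv}{\mathfrak v}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fM}{\mathfrak M}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Voff}{Voff}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\exc}{ex}

\title{Mixed volumes of subpolytopes beyond semi-interlacing}
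\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Selyanin computed the mixed volume of subpolytopes $D_1,\dots,D_n$ of a polytope $P\subset\R^n$ under two hypotheses: every face $F$ of $P$ meets at least $\dim F$ of them, and they are \emph{daughter polytopes}. We remove both. The mixed volume of arbitrary subpolytopes is a linear combination of the volumes of the faces $F$ that meet at most $\dim F$ of them, with explicit local coefficients. For daughter polytopes this is Selyanin's formula, with his inverse matrix given in closed form.

We also show that his relation between volumes and mixed volumes is in general an inequality, and we find all cases of equality. An example shows that ordinary volumes of projections, which suffice for daughter polytopes, do not suffice in general. Finally, we answer his two questions on off-coordinate polytopes of zero mixed volume.
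\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $D_1,\dots,D_n$ be polytopes inside an $n$-dimensional polytope $P$. We normalize volumes so that $\MV(P,\dots,P)=\Vol(P)$, and monotonicity gives $\MV(D_1,\dots,D_n)\le\Vol(P)$. How large is the gap? For lattice polytopes, it is the number of roots in the torus that a generic system loses when its Newton polytopes shrink from $P$ to the $D_i$.

The gap is zero exactly for \textbf{interlaced} tuples, those for which every proper face $F$ meets at least $\dim F+1$ of the $D_i$. This is due to Rojas \cite{Roj94}, Esterov, and Bihan and Soprunov \cite{BS19}; see \cite[\S1]{Sel26} for the history. Selyanin \cite{Sel26} asked what happens when the bound is lowered to $\dim F$. We call such tuples \textbf{weakly interlaced}. He solved the problem for daughter polytopes of a finite set $\Ps$ with $\Conv(\Ps)=P$. Here $D$ is a \textbf{daughter polytope} if the maximal faces of $P$ missed by $D$ are pairwise disjoint, and $D$ is the convex hull of the points of $\Ps$ outside them. Weakly interlaced daughter polytopes are called \textbf{semi-interlaced}. Their mixed volume is obtained from volumes of faces by inverting a triangular matrix whose entries are differences of volumes \cite[Theorem 3.6]{Sel26}.

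We answer the question in full, and then drop the bound $\dim F$ as well.

\begin{itemize}
\item Theorem \ref{main} is an exact formula for \emph{every} tuple of subpolytopes. Theorem \ref{mixed} extends it to pairs $D_i\subset P_i$.
\item Theorem \ref{ineq} shows that Selyanin's relation is an inequality for every tuple. It is an equality if and only if the tuple is weakly interlaced and satisfies a local interlacing condition.
\item Theorem \ref{matrix} gives the triangular system for all weakly interlaced tuples, together with its explicit inverse. It contains Selyanin's theorem.
\end{itemize}

Our coefficients involve Minkowski sums in the directions transversal to a face, whereas Selyanin's involve only ordinary volumes of projections. Proposition \ref{nogo} shows that no formula of his kind covers all weakly interlaced tuples, even in $\R^3$.

The proofs are convex-geometric and apply to non-rational polytopes. Theorem \ref{main} comes from the classical facet formula, applied to the formal differences $D_i-P$. Its shape, including the use of a scalar product, is that of the local formulas for lattice points \cite{McM83,BV07}; for another localization of mixed volumes see \cite{KP08}. In Theorem \ref{ineq} we use Khovanskii's formula as Selyanin does. That theorem is a polytopal form of B\'ezout's inequality for isolated roots on a toric variety. Its closest predecessors besides \cite{Sel26} count roots in affine space \cite{HS97}, \cite[Chapter X]{Mon21}. In particular, Mondal's formula has the same index set and the same product form as our middle sum, with coordinate subspaces in place of faces. Our local multiplicity is modelled on the formula of Herrero, Jeronimo and Sabia \cite{HJS} for the positive orthant, and it extends the mixed covolume \cite{KT14}.

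In \S\ref{off} we answer Questions 5.10 and 5.11 of \cite{Sel26}. We classify the convenient sets whose off-coordinate polytopes have zero mixed volume. This gives a short combinatorial proof of the $B_k$-theorem of \cite{Sel25} for the cone $\R^n_{\ge0}$.

\section{Preliminaries}

\subsection{Polyhedral geometry and the mixed volume}

Polytopes and faces are non-empty, and a polytope is a face of itself. We identify vectors and covectors by the scalar product. The support function of $K$ is $h_K$, and $K^\xi$ is the face on which $\xi$ is maximal. In a $d$-dimensional affine space, $\Vol$ is $d!$ times the Euclidean volume and $\MV$ is its polarization. Both equal $1$ when $d=0$. For a non-empty set $F$, the map $\pi_F$ is the orthogonal projection along the affine span of $F$, translated so that $\pi_F(F)=0$.

\begin{proposition}[{\cite[\S\S5.1, 5.3]{Sch14}}]\label{basic}
The mixed volume of polytopes $K_1,\dots,K_n\subset\R^n$ is monotone and has the following properties.
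\begin{enumerate}
\item It is positive if and only if the $K_i$ contain segments with linearly independent directions. It is zero if and only if $\dim\sum_{i\in I}K_i<|I|$ for some $I$.
\item If $K_1,\dots,K_d$ lie in a $d$-dimensional affine subspace $L$, then
\[\MV(K_1,\dots,K_n)=\MV(K_1,\dots,K_d)\,\MV(\pi_LK_{d+1},\dots,\pi_LK_n).\]
\item We have $\MV(K_1,\dots,K_n)=\sum_{|\xi|=1}h_{K_1}(\xi)\MV(K_2^\xi,\dots,K_n^\xi)$.
\end{enumerate}
\end{proposition}

\subsection{Interlaced polytopes}

\begin{proposition}[{\cite[Corollary 3.7]{BS19}}]\label{inter}
Let $K_1,\dots,K_n$ lie in an $n$-dimensional polytope $K\subset\R^n$. Then $\MV(K_1,\dots,K_n)=\Vol(K)$ if and only if every proper face $F$ of $K$ meets at least $\dim F+1$ of the $K_i$.
\end{proposition}

\subsection{Khovanskii's formula}

For polytopes $B,Z$, a number $t>0$ and a covector $\xi$, define the \textbf{cell}
\[
[B|Z]^\xi_t=\begin{cases}
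B^\xi& \text{if } h_B(\xi)>h_Z(\xi)-t,\\
\Conv(B^\xi\cup Z^\xi)& \text{if } h_B(\xi)=h_Z(\xi)-t,\\
Z^\xi& \text{if } h_B(\xi)<h_Z(\xi)-t.
\end{cases}
\]
The next lemma is \cite[\S4, Lemma 2]{Kh99}, in the form of \cite[Lemma 2.17]{Sel26}, with $B_i$ lifted to height $0$ and $Z$ to height $-t_i$.

\begin{lemma}\label{khov}
For polytopes $B_1,\dots,B_n,Z\subset\R^n$ and numbers $t_i>0$,
\[
\MV\big(\Conv(B_1\cup Z),\dots,\Conv(B_n\cup Z)\big)=\sum_{\xi}\MV\big([B_1|Z]^\xi_{t_1},\dots,[B_n|Z]^\xi_{t_n}\big).
\]
Only finitely many terms are non-zero.
\end{lemma}

\section{Arbitrary and weakly interlaced subpolytopes}

Fix an $n$-dimensional polytope $P\subset\R^n$ and polytopes $D_1,\dots,D_n\subset P$.

\begin{definition}
For a face $F$ of $P$, let $I_F=\{i\mid D_i\cap F\ne\emptyset\}$, and let $J_F$ be its complement in $\{1,\dots,n\}$. The \textbf{excess} of $F$ is $\exc(F)=\dim F-|I_F|$. Thus the tuple is weakly interlaced when no face has positive excess. A face $S$ is a \textbf{suture} if $\exc(S)=0$ and no face containing $S$ has positive excess. For a suture $S$, put
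\[\vv(S)=\Vol(S),\qquad \vv^\dagger(S)=\MV(D_i\cap S\mid i\in I_S).\]
\end{definition}

The polytope $P$ is always a suture, and $\vv^\dagger(P)=\MV(D_1,\dots,D_n)$. For semi-interlaced tuples these notions agree with those of \cite{Sel26}.

\begin{definition}
A \textbf{germ} $(C;B_j\mid j\in J)$ consists of a pointed polyhedral cone $C$ spanning a $k$-dimensional Euclidean space, and polytopes $B_j\subset C\setminus\{0\}$. It is \textbf{proper} if $|J|=k$ and every face $G$ of $C$ meets at least $\dim G$ of the $B_j$. The germ of our tuple at a face $F$ is $(C_F;\pi_FD_j\mid j\in J_F)$, where $C_F$ is the cone generated by $\pi_FP$.
\end{definition}

The faces of $C_F$ correspond to the faces of $P$ containing $F$. Hence $F$ is a suture if and only if its germ is proper.

\begin{definition}\label{edef}
Let $(C;B_1,\dots,B_k)$ be a germ with $\dim C=k$, and put $\Gamma=C+B_1+\dots+B_k$. Consider a complete flag of faces $\Gamma=\Gamma_0\supset\Gamma_1\supset\dots\supset\Gamma_k$. Let $\xi_s$ be the outer unit normal to $\Gamma_s$ within $\Gamma_{s-1}$. The vertex $\Gamma_k$ is uniquely a sum $b_1+\dots+b_k$ of points $b_s\in B_s$. Put
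\[
e(C;B_1,\dots,B_k)=\sum_{\text{flags}}\langle\xi_1,b_1\rangle\cdots\langle\xi_k,b_k\rangle .
\]
This number depends only on $C$ and the polyhedra $B_j+C$. For a face $F$ of $P$, put
\[
e(P,F)=\sum_{J\subset J_F,\ |J|=\codim F}e(C_F;\pi_FD_j\mid j\in J),
\]
with each $J$ listed in increasing order. In particular, $e(P,P)=1$.
\end{definition}

\begin{theorem}[Main theorem]\label{main}
For arbitrary polytopes $D_1,\dots,D_n\subset P$,
\begin{equation}\label{maineq}
\MV(D_1,\dots,D_n)=\sum_{F:\ \exc(F)\ge0}e(P,F)\Vol(F).
\end{equation}
\end{theorem}

For an interlaced tuple, only the term $\Vol(P)$ remains. To compare \eqref{maineq} with Selyanin's formula, we need two more local quantities.

\begin{definition}\label{mudef}
Let $(C;B_1,\dots,B_k)$ be a proper germ with $k\ge1$. Choose a polytope $W\subset C\setminus\{0\}$ that generates $C$. The \textbf{multiplicity} of the germ is
\[
\mu=\Vol\big(\Conv(0\cup\lambda W)\big)-\MV\big(\Conv(B_1\cup\lambda W),\dots,\Conv(B_k\cup\lambda W)\big)
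\]
for large $\lambda$. By Lemma \ref{mainlem} below, it is independent of $W$ and $\lambda$. We write $\mu(P,S)$ for the multiplicity of the germ at a suture $S\ne P$, and set $\mu(P,P)=1$.
\end{definition}

\begin{definition}
Fix a finite set $\Ps$ with $\Conv(\Ps)=P$ that contains the vertices of all the $D_i$. For a suture $S\ne P$, put $Q_S=\Conv\pi_S(\Ps\setminus S)$. Selyanin's coefficient is
\[c(P,S)=\Vol(\pi_SP)-\Vol(Q_S),\]
with both volumes taken in dimension $\codim S$. The tuple is \textbf{locally interlaced} at $S$ if every bounded face $Y$ of $Q_S+C_S$ meets at least $\dim Y+1$ of the polytopes $\pi_SD_j$, $j\in J_S$. For $S=P$ we set $c(P,P)=1$ and regard the condition as satisfied.
\end{definition}

\begin{theorem}\label{ineq}
For arbitrary polytopes $D_1,\dots,D_n\subset P$, with sums taken over the sutures,
\begin{equation}\label{ineqeq}
\sum_Sc(P,S)\,\vv^\dagger(S)\ \le\ \sum_S\mu(P,S)\,\vv^\dagger(S)\ \le\ \Vol(P).
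\end{equation}
\begin{enumerate}
\item The first inequality is an equality if and only if the tuple is locally interlaced at every suture $S$ with $\vv^\dagger(S)>0$.
\item The second inequality is an equality if and only if the tuple is weakly interlaced.
\end{enumerate}
\end{theorem}

Suppose now that the tuple is weakly interlaced. For each suture $S$, the polytopes $D_i\cap S$, $i\in I_S$, are weakly interlaced in $S$, and their sutures are the sutures of $P$ contained in $S$. So $e(S,S')$, $\mu(S,S')$ and $c(S,S')$ are defined for sutures $S'\subset S$, the last one using $\Ps\cap S$. Extend them by zero to all pairs of sutures. This gives unitriangular matrices $\fE$, $\fM$ and $\fC$.

\begin{theorem}\label{matrix}
For every weakly interlaced tuple,
\[\vv=\fM\,\vv^\dagger,\qquad \vv^\dagger=\fE\,\vv,\qquad \fE=\fM^{-1}.\]
Moreover, $\fM\ge\fC$ entrywise, and the columns of $\fM$ and $\fC$ indexed by $S$ coincide if and only if the tuple is locally interlaced at $S$. Selyanin's formula $\vv^\dagger=\fC^{-1}\vv$ holds if and only if the tuple is locally interlaced at every suture $S$ with $\vv^\dagger(S)>0$.
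\end{theorem}

\begin{Remark}
Semi-interlaced polytopes are locally interlaced at every suture; this is \cite[Corollary 4.4]{Sel26}. For them $\fM=\fC$, so we recover \cite[Theorem 3.6]{Sel26}. Definition \ref{edef} then gives each entry of Selyanin's matrix $\mathfrak D=\fC^{-1}$ without matrix inversion.
\end{Remark}

\begin{Remark}
For lattice polytopes, let $d_S$ be the covolume of the lattice parallel to $S$. Passing to lattice volumes divides $\vv(S)$ and $\vv^\dagger(S)$ by $d_S$, and multiplies the matrix entries in position $(S,S')$ by $d_{S'}/d_S$. Thus Theorems \ref{ineq} and \ref{matrix} also hold in the normalization of \cite{Sel26}.
\end{Remark}

\section{Proofs of the theorems}

We first state the main lemma and compare $\mu$ with $c$. We then prove the three theorems. The main lemma is proved in \S\ref{lemproof}.

\subsection{The main lemma}

For a germ with cone $C$, let $N$ be the cone of covectors that are non-positive on $C$. Its interior $N^\circ$ consists of the covectors that are negative on $C\setminus\{0\}$.

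\begin{lemma}[Main lemma]\label{mainlem}
Take a proper germ and a polytope $W$ as in Definition \ref{mudef}, and numbers $t_1,\dots,t_k>0$. For all sufficiently large $\lambda$, the difference in that definition equals
\begin{equation}\label{musum}
\sum_{\xi\in N^\circ}\MV\big([B_1|0]^\xi_{t_1},\dots,[B_k|0]^\xi_{t_k}\big).
\end{equation}
Consequently, this common value $\mu$ is independent of $W$, $\lambda$ and the $t_j$. It depends only on $C$ and the polyhedra $B_j+C$.
\end{lemma}

\begin{lemma}\label{compare}
Let $(C;B_1,\dots,B_k)$ be a proper germ with $k\ge1$, and let $Q\subset C\setminus\{0\}$ be a polytope containing all the $B_j$. Put $c=\Vol(\Conv(0\cup Q))-\Vol(Q)$. Then $\mu\ge c>0$. We have $\mu=c$ if and only if every bounded face $Y$ of $Q+C$ meets at least $\dim Y+1$ of the $B_j$.
\end{lemma}

\begin{proof}
Each extreme ray of $C$ meets some $B_j$, so $Q$ generates $C$. Since $0\notin Q$, we have $c>0$. Take $W=Q$ and a large $\lambda>1$. Put $\hat Q=\Conv(Q\cup\lambda Q)$ and $\hat B_j=\Conv(B_j\cup\lambda Q)$.

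If a ray from the origin meets $Q$ in $[p,q]$, then it meets $\hat Q$ in $[p,\lambda q]$. Hence $\hat Q$ is $k$-dimensional, and $\Conv(0\cup\lambda Q)\setminus\hat Q=\Conv(0\cup Q)\setminus Q$. Therefore
\[\mu-c=\Vol(\hat Q)-\MV(\hat B_1,\dots,\hat B_k)\ge0.\]
By Proposition \ref{inter}, this vanishes if and only if the $\hat B_j$ are interlaced in $\hat Q$.

Consider a proper face $\hat Q^\xi$. If $h_Q(\xi)\ge0$, it meets $\lambda Q$, and so it meets all $k$ polytopes $\hat B_j$. Otherwise $\xi\in N^\circ$ and $\hat Q^\xi=Q^\xi=(Q+C)^\xi$. Such a face misses $\lambda Q$, so it meets $\hat B_j$ exactly when it meets $B_j$. The faces $(Q+C)^\xi$ with $\xi\in N^\circ$ are precisely the bounded faces of $Q+C$.
\end{proof}

\subsection{Proof of the main theorem}

We prove a more general statement. Let $D_i\subset P_i$ be polytopes, and let $P$ be an $n$-dimensional polytope whose normal fan refines those of all the $P_i$. For a face $F=P^\xi$, the faces $F_i=P_i^\xi$ depend only on $F$ and are parallel to $F$. Put $J_F=\{j\mid D_j\cap F_j=\emptyset\}$. Let $B_{F,j}$ be the orthogonal projection of $D_j$ along $F$, translated so that $F_j$ goes to $0$.

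Every covector in the normal cone $N_F$ of $F$ is non-positive on $B_{F,j}$, so $B_{F,j}\subset C_F$. Also, $0\notin B_{F,j}$ if and only if $j\in J_F$.

\begin{theorem}\label{mixed}
With this notation,
\[
\MV(D_1,\dots,D_n)=\sum_F\ \sum_{J\subset J_F,\ |J|=\codim F}e(C_F;B_{F,j}\mid j\in J)\,\MV(F_i\mid i\notin J).
\]
\end{theorem}

Theorem \ref{main} is the case $P_i=P$, because $|J_F|\ge\codim F$ then means $\exc(F)\ge0$.

\begin{proof}
Let $R$ be an $n$-dimensional polytope. Consider a flag of faces $R=R_0\supset\dots\supset R_k$ with $\dim R_s=n-s$, and let $\xi_s$ be the outer unit normal to $R_s$ within $R_{s-1}$. For a polytope $K$, put $K'=(\cdots(K^{\xi_1})^{\xi_2}\cdots)^{\xi_k}$. Each $\xi_s$ takes a constant value $\langle\xi_s,K'\rangle$ on $K'$. If the normal fan of $R$ refines those of $K_1,\dots,K_n$, then $k$ applications of Proposition \ref{basic}(3) give
\begin{equation}\label{flag}
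\MV(K_1,\dots,K_n)=\sum_{\text{flags}}\ \prod_{s=1}^k\langle\xi_s,K_s'\rangle\cdot\MV(K_{k+1}',\dots,K_n').
\end{equation}

Extend $\MV$ multilinearly to formal differences of polytopes. Writing $D_i=P_i+(D_i-P_i)$, we get
\[\MV(D_1,\dots,D_n)=\sum_J\MV\big((D_j-P_j)_{j\in J},(P_i)_{i\notin J}\big).\]
Fix $J=\{j_1<\dots<j_k\}$ and take $R=P+\sum_{j\in J}D_j$. By \eqref{flag} and multilinearity, the term indexed by $J$ equals
\[
\sum_{\text{flags}}\ \prod_{s=1}^k\big(\langle\xi_s,D_{j_s}'\rangle-\langle\xi_s,P_{j_s}'\rangle\big)\cdot\MV(P_i'\mid i\notin J).
\]
The face $F=P'$ has dimension at most $n-k$, and $P_i'=F_i$ is parallel to it. So the last factor vanishes unless $\codim F=k$.

Fix a face $F$ of codimension $k$. Passing to normal cones, the flags with $P'=F$ become the flags of cones of dimensions $0,1,\dots,k$ in the normal fan of $R$ that lie in $N_F$. The cones of this fan lying in $N_F$ form the normal fan of $\Gamma=C_F+\sum_{j\in J}B_{F,j}$. Thus our flags correspond to the complete flags of $\Gamma$, with the same vectors $\xi_s$.

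Under this correspondence, $D_{j_s}'$ projects to the vertex $b_s$ of $B_{F,j_s}$, and the $s$-th factor is $\langle\xi_s,b_s\rangle$. The vertex $b_s$ maximizes on $B_{F,j_s}$ a covector that is negative on $C_F\setminus\{0\}$. If $j_s\notin J_F$, then $0\in B_{F,j_s}$, so $b_s=0$ and the product vanishes. If $J\subset J_F$, the products add up to $e(C_F;B_{F,j}\mid j\in J)$.
\end{proof}

\subsection{Proof of Theorem \ref{ineq}}

The first inequality and its equality case follow from Lemma \ref{compare} with $Q=Q_S$.

For the second, choose any $t_1,\dots,t_n>0$. Lemma \ref{khov} gives
\[\Vol(P)=\sum_\xi m(\xi),\qquad m(\xi)=\MV\big([D_1|P]^\xi_{t_1},\dots,[D_n|P]^\xi_{t_n}\big)\ge0.\]
Let $F=P^\xi$. For $i\in I_F$, the $i$-th cell is $D_i\cap F$. Hence $m(\xi)=0$ if $\exc(F)<0$. If $F=S$ is a suture, Proposition \ref{basic}(2) gives
\[m(\xi)=\vv^\dagger(S)\,\MV\big([\pi_SD_j|0]^\xi_{t_j}\mid j\in J_S\big).\]
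The covectors with $P^\xi=S$ form the set $N^\circ$ of the germ at $S$. By the main lemma, their total contribution is $\mu(P,S)\vv^\dagger(S)$. Thus, \emph{for every choice of the $t_i$},
\begin{equation}\label{rest}
\Vol(P)-\sum_S\mu(P,S)\vv^\dagger(S)=\sum_{\xi:\ P^\xi\text{ is not a suture}}m(\xi).
\end{equation}
This proves the inequality. For a weakly interlaced tuple, every face other than a suture has negative excess, so equality holds.

Now suppose that the largest excess $r$ is positive. Let $F$ be minimal by inclusion among the faces of excess $r$. Put $k=\codim F\ge1$ and $B_j=\pi_FD_j$, so that $|J_F|=k+r$. We shall choose $\xi$ and the $t_i$ so that $P^\xi=F$ and $m(\xi)>0$. By \eqref{rest}, this will finish the proof.

\emph{Step 1.} Each face $G\subsetneq F$ satisfies $|I_G|+r\ge\dim G+1$. So the polytopes $D_i\cap F$, $i\in I_F$, together with $r$ copies of $F$, are interlaced in $F$. Their mixed volume is $\Vol(F)>0$.

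\emph{Step 2.} Consider the cone $C_F\oplus\R^r_{\ge0}$ and the polytopes
\[B_j^\sharp=\Conv(B_j\cup\{\be_1,\dots,\be_r\}),\qquad j\in J_F,\]
where the $\be_s$ are the basis vectors of $\R^r$. This germ is proper. Indeed, a face containing some $\be_s$ meets all the $B_j^\sharp$. Any other face corresponds to a face $G\supset F$ of $P$, and meets $|I_G|-|I_F|\ge\dim G-\dim F$ of them, because $\exc(G)\le r$.

By Lemma \ref{compare}, the multiplicity of this germ is positive. So some covector $\zeta$ contributes a positive term to \eqref{musum}. By monotonicity, the polytopes $\Conv(0\cup(B_j^\sharp)^\zeta)$ have positive mixed volume. Proposition \ref{basic}(1) and multilinearity of the determinant then give vertices $b_j$ of $(B_j^\sharp)^\zeta$ that form a basis. Exactly $r$ of them are among the $\be_s$. The others, indexed by a set $J'$ of size $k$, satisfy $b_j\in B_j^\xi$, where $\xi$ is the restriction of $\zeta$ to the span of $C_F$. This covector is negative on $C_F\setminus\{0\}$, so $P^\xi=F$.

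\emph{Step 3.} For $j\in J_F$, choose $t_j=h_P(\xi)-h_{D_j}(\xi)>0$. The $j$-th cell at $\xi$ is then $\Conv(F\cup D_j^\xi)$. Shrink it to $F$ for the $r$ indices in $J_F\setminus J'$. Monotonicity, Proposition \ref{basic}(2) and Step 1 give
\[m(\xi)\ge\Vol(F)\,|\det(b_j\mid j\in J')|>0.\]
This completes the proof. \qed

\subsection{Proof of Theorem \ref{matrix}}

Applying Theorems \ref{main} and \ref{ineq} inside each suture gives $\vv^\dagger=\fE\vv$ and $\vv=\fM\vv^\dagger$.

Next we prove that $\fM\fE$ is the identity. After restricting to a suture, it suffices to show that $(\fM\fE)(P,S)=0$ for $S\ne P$. Let $(C;B_j\mid j\in J_S)$ be the germ at $S$, of dimension $k\ge1$. Choose a linear function $\ell$ that is positive on $C\setminus\{0\}$ and at most $1$ on every $B_j$. For $\lambda\ge1$, put
\[P_\lambda=C\cap\{\ell\le\lambda\},\qquad D_{j,\lambda}=(B_j+C)\cap P_\lambda.\]
The faces of $P_\lambda$ are the sets $G\cap P_\lambda$ and, for $G\ne\{0\}$, the sets $G\cap\{\ell=\lambda\}$, where $G$ is a face of $C$. Either set meets $D_{j,\lambda}$ exactly when $G$ meets $B_j$. So the new tuple is weakly interlaced. Its sutures are the faces $T_\lambda=G\cap P_\lambda$, where $G$ is generated by $\pi_ST$ for a suture $T\supset S$ of $P$.

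We have $(D_{j,\lambda}\cap G)+G=(B_j\cap G)+G$. Hence the germ of $T_\lambda$ at $T'_\lambda$ and the germ of $T$ at $T'$ have the same cone, and their polytopes agree after adding this cone. Their values of $e$ and $\mu$ therefore agree. For the new tuple, the identity $\vv=\fM\fE\vv$ gives
\[\lambda^k\Vol(P_1)=\sum_{T\supset S}(\fM\fE)(P,T)\,\lambda^{\dim T-\dim S}\Vol(T_1).\]
Comparing constant terms in $\lambda$ yields $(\fM\fE)(P,S)=0$.

Lemma \ref{compare} gives $\fM\ge\fC$. It also shows that $\mu(P,S)=c(P,S)$ exactly when the tuple is locally interlaced at $S$. This condition passes to the tuple in any suture $T\supsetneq S$. Indeed, the polyhedron $Q_S+C_S$ computed in $T$ is a face of the one computed in $P$, and it meets $\pi_SD_j$ only in $\pi_S(D_j\cap T)$. This proves the statement about columns.

Finally, $\vv^\dagger=\fC^{-1}\vv$ is equivalent to $(\fM-\fC)\vv^\dagger=0$. Both factors are non-negative, so this holds exactly when the columns with $\vv^\dagger(S)>0$ coincide. \qed

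\subsection{Proof of the main lemma}\label{lemproof}

Put $W_0=\Conv(0\cup W)$ and take $\lambda$ so large that $\lambda W_0$ contains all the $B_j$. Let
\[\alpha(\xi)=\MV\big([B_j|\lambda W_0]^\xi_{t_j}\mid j\big),\qquad \beta(\xi)=\MV\big([B_j|\lambda W]^\xi_{t_j}\mid j\big).\]
By Lemma \ref{khov}, the difference in Definition \ref{mudef} equals $\sum_\xi(\alpha(\xi)-\beta(\xi))$. There are three cases.

\emph{Case 1: $\xi\notin N$.} Here $h_W(\xi)>0$, so $W_0^\xi=W^\xi$. The cells coincide, and $\alpha(\xi)=\beta(\xi)$.

\emph{Case 2: $\xi\in\partial N$.} Put $G=C^\xi\ne\{0\}$. Then $h_W(\xi)=h_{W_0}(\xi)=0$, and both $W^\xi$ and $W_0^\xi$ lie in $G$. If $B_j$ meets $G$, both $j$-th cells are $B_j\cap G$. If it does not, the two $j$-th cells have the same projection along $G$. At least $\dim G$ of the $B_j$ meet $G$. If more do, then $\alpha(\xi)=\beta(\xi)=0$. If exactly $\dim G$ do, then $\alpha(\xi)=\beta(\xi)$ by Proposition \ref{basic}(2).

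\emph{Case 3: $\xi\in N^\circ$.} Here $W_0^\xi=\{0\}$, so $\alpha(\xi)$ is the term of \eqref{musum}. It remains to show that $\beta$ vanishes on all of $N^\circ$ when $\lambda$ is large. We use induction on $k$.

Suppose that $\beta(\xi_m)\ne0$ for sequences $\lambda_m\to\infty$ and $\xi_m\in N^\circ$. The cells cannot all be parallel to $\xi_m^\perp$. So for some $j$ we have $h_{B_j}(\xi_m)=\lambda_mh_W(\xi_m)-t_j$, and hence
\[\lambda_m|h_W(\xi_m)|\le|h_{B_j}(\xi_m)|=O(|\xi_m|).\]
After passing to a subsequence, $\xi_m/|\xi_m|$ tends to a unit covector $\eta\in N$ with $h_W(\eta)=0$. The face $G=C^\eta$ then satisfies $0<\dim G<k$. For $k=1$ this is already a contradiction.

For large $m$ we have $W^{\xi_m}\subset W^\eta=W\cap G$. Likewise $B_j^{\xi_m}\subset B_j\cap G$ for every $B_j$ that meets $G$. The cells of these $B_j$ therefore lie in $G$, and they equal the cells $[B_j\cap G\,|\,\lambda_m(W\cap G)]^{\xi_m}_{t_j}$. If there are more than $\dim G$ of them, then $\beta(\xi_m)=0$. Otherwise there are exactly $\dim G$, and the polytopes $B_j\cap G$ form a proper germ in $G$. By Proposition \ref{basic}(2), the value of $\beta$ for this germ at the restriction of $\xi_m$ is a factor of $\beta(\xi_m)$. It is zero for large $m$ by induction. This contradiction proves the formula.

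The sum \eqref{musum} does not involve $W$ or $\lambda$, and the difference does not involve the $t_j$. Finally, $B_j^\xi=(B_j+C)^\xi$ for $\xi\in N^\circ$. This gives the last assertions of the lemma. \qed

\section{Examples and applications}

\subsection{Two examples}

\begin{ex}
Let $P=\Conv(0,d\be_1,d\be_2)$ and $D_i=\Conv(a_i\be_1,b_i\be_2,d\be_1,d\be_2)$, where $0<a_i,b_i<d$. Let $\Ps$ consist of the listed points. The pair is weakly interlaced, with sutures $P$ and $0$. Proposition \ref{basic}(3) gives $\MV(D_1,D_2)=d^2-\min(a_1b_2,a_2b_1)$. Thus
\[\mu(P,0)=-e(P,0)=\min(a_1b_2,a_2b_1),\qquad c(P,0)=\min(a_1,a_2)\min(b_1,b_2).\]
Unless $D_1=D_2$, these are not daughter polytopes of any common set with convex hull $P$. For $(a_1,b_1,a_2,b_2)=(1,2,2,1)$, the pair is locally interlaced and Selyanin's formula still holds. For $(1,1,2,2)$, his formula would give $d^2-1$, while the mixed volume is $d^2-2$.
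\end{ex}

\begin{ex}\label{newton}
Let $P\subset\R^n_{\ge0}$ be a lattice polytope that is \textbf{convenient}, meaning that it contains $0,\be_1,\dots,\be_n$. Let $D_i$ be the convex hull of its lattice points with $x_i>0$. The faces of non-negative excess are the sections of $P$ by coordinate subspaces. At such a face $F$, the cone $C_F$ is an orthant and $\pi_FD_j+C_F=\be_j+C_F$. Only one flag contributes in Definition \ref{edef}, and $e(P,F)=(-1)^{\codim F}$. So \eqref{maineq} is the alternating sum that defines the Newton number $\nu(P)$, in agreement with \cite[Remark 5.6]{Sel26}.
\end{ex}

\subsection{Limits of the formulas}

Selyanin's formula is a polynomial in volumes of polytopes $\Conv\pi_X(Y)$ with $X,Y\subset\Ps$, and its coefficients depend only on combinatorial data. The next proposition rules out such a formula for all weakly interlaced tuples. It does not concern iterated projections or Cayley polytopes of higher dimension.

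\begin{proposition}\label{nogo}
There is a family of weakly interlaced triples $D_1,D_2,D_3(t)$ in a fixed tetrahedron, defined for small $|t|$, with the following properties. The sutures do not depend on $t$, and all vertices belong to a set $\Ps(t)$ of ten labelled points. For all non-empty sets of labels $X$ and $Y$, the polytope $\Conv\pi_X(Y)$ has constant combinatorial type, and its volume in its affine span is analytic in $t$. However, $\MV(D_1,D_2,D_3(t))$ is not differentiable at $t=0$.
\end{proposition}

\begin{proof}
Consider a tetrahedron $P=\Conv(o,r_1,r_2,r_3)$ and segments $s_j=[a_j,b_j]$ in its interior, with
\begin{equation}\label{wall}
b_3-a_3=\alpha(b_1-a_1)+\beta(b_2-a_2).
\end{equation}
Require that $s_1$ and $s_2$ are not parallel, and that one of their common unit normals, $\xi_0$, is larger on every $s_j$ than at every $r_i$. These conditions define a non-empty open set of parameters: nine points and the numbers $\alpha,\beta$.

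A determinant $\det(x_2-x_1,x_3-x_1,y_2-y_1)$ formed from our points involves at most five of them. So it omits one of the six endpoints. Generic values of the other nine points can be completed to a solution of \eqref{wall}. Hence, unless the determinant is the zero polynomial, it does not vanish identically on the parameter space. Choose parameters in the open set at which all these non-zero polynomials take non-zero values.

Now replace $b_3$ by $b_3+t\xi_0$, and put $D_j=\Conv(s_j\cup\{r_1,r_2,r_3\})$. Every face of $P$ except $o$ meets all three polytopes. So the triple is weakly interlaced, with sutures $P$ and $o$.

For small $t$, the signs of all the determinants are constant. These signs determine the orientations of all simplices in each projection $\pi_X(\Ps(t))$. Thus each $\Conv\pi_X(Y)$ has constant type and a fixed triangulation, and its volume is analytic in $t$.

On the other hand,
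\[\MV(D_1,D_2,D_3(t))=\sum_{|\xi|=1}h_{D_3(t)}(\xi)\MV(D_1^\xi,D_2^\xi)\]
is a finite sum of convex functions of $t$. The term with $\xi=\xi_0$ is $(\mathrm{const}+\max(t,0))\MV(s_1,s_2)$, where $\MV(s_1,s_2)>0$. This term has a corner at $0$, and by convexity so does the sum.
\end{proof}

\begin{Remark}
For weakly interlaced tuples, $\fE=\fM^{-1}$ shows that the coefficients in \eqref{maineq} depend on the scalar product only through the normalization of volumes. In general some extra choice is unavoidable. Suppose that \eqref{maineq} held with coefficient $1$ at $P$, and with other coefficients that depend only on $C_F$ and the polyhedra $\pi_FD_j+C_F$ and transform like volumes under linear maps.

Take $D_1=D_2=\{\be_1\}$ in the unit triangle, or $D_1=D_2=\{1\}\times[0,1]$ in the unit square. In both cases, the proper faces of non-negative excess are $[0,\be_2]$ and its endpoints. The data at each endpoint have an automorphism of determinant $2$, so that coefficient is zero. The edge has the same coefficient $\kappa$ in both cases. We would get $0=1+\kappa=2+\kappa$, which is impossible.
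\end{Remark}

\subsection{Off-coordinate polytopes of zero mixed volume}\label{off}

For a finite set $\Ps\subset\R^n_{\ge0}$, put $A_i=\{a\in\Ps\mid a_i>0\}$. The polytopes $\Conv(A_i)$ are the \textbf{off-coordinate polytopes} of \cite{Sel26}, and $\Voff(\Ps)$ is their mixed volume. Question 5.11 of that paper asks when $\Voff(\Ps)=0$ for lattice sets with convenient convex hull. The following theorem covers all such sets.

\begin{theorem}\label{voff}
Suppose that $\Ps$ contains the origin and a non-zero point of each coordinate axis. Then $\Voff(\Ps)=0$ if and only if there are disjoint non-empty sets $U_1,\dots,U_r\subset\{1,\dots,n\}$, $r\ge1$, and forms $\ell_s=\sum_{i\in U_s}w_ix_i$ with $w_i>0$, such that:
\begin{enumerate}
\item[(a)] the map $(\ell_1,\dots,\ell_r)$ sends $\Ps$ into $\{0,\be_1,\dots,\be_r\}$;
\item[(b)] $\dim(\Ps_1+\dots+\Ps_r)<r$, where $\Ps_s=\rho(\Ps\cap\{\ell_s=1\})$ and $\rho$ forgets the coordinates in $U=U_1\cup\dots\cup U_r$.
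\end{enumerate}
\end{theorem}

\begin{proof}
Let $L_I$ be the direction space of $\sum_{i\in I}A_i$. By Proposition \ref{basic}(1), $\Voff(\Ps)=0$ means that $\dim L_I<|I|$ for some $I$. Given the forms $\ell_s$, put $\phi=(\ell_1,\dots,\ell_r,\rho)$. Its kernel has dimension $|U|-r$.

If (a) and (b) hold, then $\phi(A_i)\subset\{\be_s\}\times\Ps_s$ for $i\in U_s$. So $\dim\phi(L_U)<r$, and $\dim L_U<|U|$.

Conversely, let $U$ be minimal by inclusion with $\dim L_U<|U|$. For $i\in U$, choose a point $p_i=\be_i/w_i\in\Ps$. Then $A_i\subset p_i+L_U$. Call $i,j\in U$ equivalent if $p_i-p_j\in L_U$. Let $U_1,\dots,U_r$ be the equivalence classes, and define $\ell_s$ with these weights $w_i$. If $A_i\cap A_j\ne\emptyset$, then $i$ and $j$ are equivalent. Hence at most one $\ell_s$ is non-zero at each point of $\Ps$.

The kernel of $\phi$ is spanned by the differences $p_i-p_j$ of equivalent indices, so it lies in $L_U$. Put $M_s=\phi(L_{U_s})$. Then
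\[\dim(M_1+\dots+M_r)=\dim L_U-(|U|-r)\le r-1.\]
The space $M_s$ is spanned by the vectors $\big((\ell_s(a)-1)\be_s,\rho(a)\big)$ with $a\in\Ps$ and $\ell_s(a)>0$.

Let $T$ be the set of $s$ for which $\ell_s$ takes a value other than $0$ or $1$ on $\Ps$. Projection to the coordinates indexed by $T$ maps $\sum_sM_s$ onto $\R^T$, and it kills $M_s$ for $s\notin T$. Therefore
\[\dim\sum_{s\notin T}M_s\le r-1-|T|.\]
In particular, $U'=\bigcup_{s\notin T}U_s$ is non-empty. Vectors in $L_{U'}$ have zero coordinates in $U\setminus U'$, so $\dim(L_{U'}\cap\ker\phi)\le|U'|-(r-|T|)$. Adding the two bounds gives $\dim L_{U'}<|U'|$. By minimality, $T$ is empty. This proves (a). Now $M_s$ is the direction space of $\Ps_s$, which proves (b).
\end{proof}

The stretched $B_k$-sets of \cite{Sel26} correspond to singletons $U_s$. The further Example 5.14 of that paper corresponds to $\ell_1=(x_1+x_2)/2$ and $\ell_2=x_3$.

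A \textbf{$B_k$-polytope} is, up to a permutation of coordinates, the convex hull of $P_0\times\{0\}$ and the sets $P_i\times\{\be_i\}$, $1\le i\le k$. Here the $P_i\subset\R^{n-k}$ are lattice polytopes with $\dim P_0=n-k$ and $\dim(P_1+\dots+P_k)<k$. The next statement is the case of the cone $\R^n_{\ge0}$ in \cite[Theorem 1.3]{Sel25}, where it is derived from the Furukawa--Ito classification of dual defective sets. Question 5.10 of \cite{Sel26} asks for a proof by combinatorial properties of mixed volumes.

\begin{cor}[Selyanin]
A convenient lattice polytope $P\subset\R^n_{\ge0}$ has $\nu(P)=0$ if and only if it is a $B_k$-polytope.
\end{cor}

\begin{proof}
Put $\Ps=P\cap\Z^n$, so that $\nu(P)=\Voff(\Ps)$ by Example \ref{newton}. A $B_k$-polytope satisfies (a) and (b) with singletons $U_s$, so $\nu(P)=0$.

Conversely, suppose that (a) and (b) hold. Since $\be_i\in\Ps$, all the weights $w_i$ equal $1$. By (a) and integrality, the $U$-coordinates of each point of $\Ps$ form either the zero vector or a basis vector. So $P$ has the required form, with $k=|U|$ and $P_i=\Conv\rho(A_i)$ for $i\in U$. For $i\in U_s$ we have $\rho(A_i)\subset\Ps_s$, so $\dim\sum_{i\in U}P_i<r\le k$. Finally, $\dim P_0=n-k$ because $P$ is convenient.
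\end{proof}

\end{document}
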